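# Maximal equivariant compactifications: a metrizability dichotomy and exact criteria for isometric actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ibarlucía and Megrelishvili gave sufficient conditions for the maximal equivariant compactification $\beta_GX$ of an isometric action to be metrizable, and for it to equal the Gromov compactification. We replace both by necessary and sufficient conditions. For every continuous action of a first countable group on a separable metrizable space, we prove that $\beta_GX$ is either metrizable or contains $\beta\mathbb N$, and we characterize the first case. We also describe $\beta_GX$ for every isometric action. As applications, the two compactifications of the unit sphere of $L^p[0,1]$ agree exactly when $p\notin\{4,6,8,\dots\}$, and we determine all separable reflexive real spaces that satisfy Stoyanov's theorem.

## 1. Introduction

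Let a Hausdorff topological group $G$ act continuously on a Tychonoff space $X$. The letter $U$ always denotes a neighbourhood of the identity $e\in G$.

A family $\mathcal F$ of bounded continuous real functions on $X$ is *equi-RUC* if for every $\varepsilon>0$ there is $U$ such that
$$|f(ux)-f(x)|\le\varepsilon\qquad(f\in\mathcal F,\ u\in U,\ x\in X).$$
A function $f$ is *RUC* if $\{f\}$ is equi-RUC. The RUC functions are exactly those that factor continuously through the maximal equivariant compactification $X\to\beta_GX$. Hence $\beta_GX$ is metrizable if and only if the algebra of RUC functions is separable.

Suppose the action is isometric for a metric $d$. The *Gromov compactification* $\gamma X$ corresponds to the bounded functions that are uniformly continuous for the family of pseudometrics $|d(x,z)-d(y,z)|$, $z\in X$. It is equivariant. For bounded $d$, these functions form the closed unital algebra $\operatorname{Gro}(X)$ generated by the functions $d(\cdot,z)$ [IM, §2].

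### Previous results

The two main theorems of Ibarlucía and Megrelishvili are the following.

* **[IM, Theorem 4.4].** If $M$ is a separable $\aleph_0$-categorical metric structure and $G=\operatorname{Aut}(M)$, then $\beta_GM$ is the type space $S_1(M)$. In particular, it is metrizable.
* **[IM, Theorem 3.2].** An isometric action satisfies $\beta_GX=\gamma X$ if it has the two properties below. This covers the Urysohn space and the Urysohn sphere.

> **(UWMT)** For every $U$ there is $\delta>0$ such that $d(x,y)<\delta$ implies $y\in\overline{Ux}$.
>
> **(MA)** For every $U$ and $\varepsilon>0$ there are $\delta>0$ and a finite $F\subseteq X$ such that $\max_{z\in F}|d(x,z)-d(y,z)|<\delta$ implies $d(Ux,y)<\varepsilon$.

They ask when $\beta_GX$ is metrizable for a Polish $G$-space, and when $\beta_GX=\gamma X$ [IM, Question 1.3(b),(c)]. Megrelishvili [Me2] repeats the first question. He also describes the proximity of $\beta_GX$ for locally compact groups and for $\aleph_0$-categorical structures. For permutation groups of discrete spaces, Sorin [So] showed that the maximal equiuniformity is totally bounded exactly when the action is oligomorphic.

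Stoyanov [St] proved that the maximal equivariant compactification of the Hilbert sphere is the weak unit ball. Megrelishvili [Me1, Question 2.5] asked whether this holds for all separable reflexive spaces. It fails, for example, for $L^p$ with $p\ne2$ [IM, Theorem 4.12].

Pestov [P] asked when $\beta_G=\gamma$ for spheres of classical Banach spaces. For $L^p$ this is left open in [IM, Question 4.13]. For the unit *ball* of $L^p$ with $p\notin2\mathbb N$, equality was proved by Ben Yaacov [IM, Theorem 4.14].

### New results

The first theorem needs no invariant metric. It does not even assume that $X$ embeds in $\beta_GX$.

**Theorem A.** *Let $G$ be first countable and let $X$ be a separable metrizable $G$-space. The following are equivalent.*

1. *$\beta_GX$ is metrizable.*
2. *$\beta_GX$ contains no copy of $\beta\mathbb N$.*
3. *Every equi-RUC sequence $f_n\colon X\to[0,1]$ that decreases pointwise to $0$ converges uniformly.*

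For isometric actions the criteria become geometric. Say that a sequence $(x_n)$ *clusters modulo $U$* if there are $u_n\in U$ such that $(u_nx_n)$ has a convergent subsequence. Consider two conditions.

> **(T)** Every sequence clusters modulo every $U$.
>
> **(UC)** For every $U$: if $d(x_n,y_n)\to0$ and $y_n\notin\overline{Ux_n}$ for all $n$, then $(x_n)$ clusters modulo $U$.

Each of (T) and (UWMT) implies (UC).

If $G$ is first countable, fix a compatible left-invariant metric $d_L$ on $G$ and put $|g|=d_L(g,e)$. Then
$$\rho(x,y)=\inf_{g\in G}\big(|g|+d(gx,y)\big)$$
is a metric on $X$. Its uniformity is the one denoted $\mathcal U^G$ in [Me2].

**Theorem B.** *Let $G$ act continuously and isometrically on a metric space $(X,d)$.*

* **(a)** *Sets $A,B\subseteq X$ have disjoint closures in $\beta_GX$ if and only if $\overline{UA}\cap\overline{UB}=\emptyset$ in $X$ for some $U$.*
* **(b)** *Every RUC function is $d$-uniformly continuous if and only if (UC) holds.*
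* **(c)** *(UC) and (MA) together imply $\beta_GX=\gamma X$. The converse holds if $G$ is first countable and $X$ is separable.*
* **(d)** *Let $G$ be first countable. If (T) holds, then $\beta_GX$ is the completion of $(X,\rho)$, and so is metrizable. Otherwise $\beta_GX$ contains $\beta\mathbb N$.*

An isometric action is *approximately oligomorphic* if every finite power $X^n$ is totally bounded for the pseudometric $\inf_g d(ga,b)$. Here $X^n$ carries the maximum metric.

**Theorem C.** *Let $X$ be a complete separable metric space, and let $G\le\operatorname{Iso}(X)$ carry the topology of pointwise convergence. Then $\beta_GX$ is metrizable if and only if the action is approximately oligomorphic.*

*Consequently, let $M$ be a separable metric structure in a countable language, and let $G=\operatorname{Aut}(M)$. The following are equivalent: $M$ is $\aleph_0$-categorical; $\beta_GM=S_1(M)$; $\beta_GM$ is metrizable; $|\beta_GM|<2^{\mathfrak c}$.*

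In the two applications, Banach spaces are real and $G$ is the linear isometry group with the strong operator topology.

Let $S_p$ be the unit sphere of $L^p=L^p([0,1],\lambda)$, where $\lambda$ is Lebesgue measure. Let $Y_p$ be the set of probability measures $\mu$ on $[0,1]\times\mathbb R$ that have first marginal $\lambda$ and satisfy $\int|t|^p\,d\mu(\omega,t)\le1$. Give $Y_p$ the topology of weak convergence. For $x\in S_p$, let $j(x)\in Y_p$ be the law of $\omega\mapsto(\omega,x(\omega))$.

**Theorem D.** *Let $1\le p<\infty$ and $p\neq2$.*

* **(a)** *The map $j\colon S_p\to Y_p$ is the maximal equivariant compactification.*
* **(b)** *$\operatorname{Gro}(S_p)$ contains $x\mapsto\|x-v\|$ for every $v\in L^p$. If $p>1$, the weak unit ball is a factor of $\gamma S_p$.*
* **(c)** *$\beta_GS_p=\gamma S_p$ if and only if $p\notin\{4,6,8,\dots\}$.*

For $p=2$ the equality is known [IM, Example 1.1]. So this settles Pestov's question for every $L^p$. Part (b) answers [IM, Question 4.13(1),(3)].

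**Theorem E.** *Let $V$ be an infinite-dimensional separable reflexive space with unit sphere $S$. Then $\beta_GS$ is the weak unit ball if and only if $V=F\oplus H$, where $F$ is finite-dimensional, $H$ is a Hilbert space, and*
$$\|f+h\|=N(f,\|h\|)\qquad(f\in F,\ h\in H)$$
*for a function $N$ that is strictly increasing in its second variable.*

*If no nonzero vector has a relatively compact orbit, this happens only when $V$ is a Hilbert space. This applies, for instance, when $G$ has a dense orbit in $S$.*

For trivial $G$, Theorem A(3) is the classical Dini characterization of pseudocompactness, and Theorem B(b) is a form of Atsuji's theorem [At]. Equivariant pseudocompactness was studied by de Vries [dV] in connection with products.

## 2. The dichotomy

Call a sequence of functions *locally finite* if every point has a neighbourhood on which all but finitely many of them vanish. Suppose a locally finite sequence of $[0,1]$-valued functions is equi-RUC. Then the supremum of any subfamily is continuous and satisfies the same RUC estimates.

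**Lemma 1.** *Let $k_n\colon X\to[0,1]$ be a locally finite equi-RUC sequence, with $k_n=1$ on a nonempty finite set $E_n$. After passing to a subsequence, there is a locally finite equi-RUC sequence $e_n\colon X\to[0,1]$ such that $e_n=1$ on $E_n$ and $e_n=0$ on $E_m$ for $m\ne n$. Moreover, $\beta_GX$ contains $\beta\mathbb N$.*

*Proof.* By local finiteness, pass to a subsequence such that $k_m=0$ on $E_n$ whenever $m>n$. Then
$$e_n=\Big(k_n-\sup_{m>n}k_m\Big)^+$$
has the required properties.

Pick $x_n\in E_n$. For nonempty $A\subseteq\mathbb N$, the RUC function $\sup_{n\in A}e_n$ takes the value $1_A(m)$ at $x_m$. Hence the continuous map $\beta\mathbb N\to\beta_GX$ induced by $m\mapsto x_m$ is injective. ∎

**Proof of Theorem A.** The implication (1)⇒(2) is clear.

(2)⇒(3). Suppose $(f_n)$ violates (3). Choose $c>0$ with $\sup f_n>2c$ for all $n$, and put
$$k_n=\min\{1,(f_n-c)^+/c\}.$$
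This sequence is equi-RUC, and each $k_n$ attains the value $1$. Every point has a neighbourhood on which some $f_N$ is less than $c$, so $(k_n)$ is locally finite. Lemma 1 shows that (2) fails.

(3)⇒(1). Suppose the RUC algebra is not separable. Then there are $\varepsilon>0$ and an uncountable set $\mathcal F$ of RUC functions $X\to[0,1]$ at mutual uniform distance at least $\varepsilon$.

Fix a countable base of $X$ and a countable neighbourhood base at $e$. Consider the following countably many properties of a function $f$:

* (i) $f(O)\subseteq I$, where $O$ is a basic open set and $I$ is a rational open interval;
* (ii) $|f(ux)-f(x)|\le1/k$ for all $u\in U$ and $x\in X$, where $U$ is basic and $k\ge1$.

Recording which properties hold defines a map $\mathcal F\to\{0,1\}^{\mathbb N}$. It is injective because of (i). Its image is uncountable, so it has a non-isolated point. Thus there are $f\in\mathcal F$ and $f_n\in\mathcal F\setminus\{f\}$ such that each listed property of $f$ holds for all but finitely many $f_n$.

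By (ii), the sequence $(f_n)$ is equi-RUC, since the finitely many exceptions are individually RUC. By (i), for every $x\in X$ and $\eta>0$ there is a neighbourhood of $x$ on which $|f_n-f|<\eta$ for all large $n$.

Put $F_N=\sup_{n\ge N}|f_n-f|$. On the neighbourhood just found, $F_N$ is within $\eta$ of a maximum of finitely many continuous functions. Hence $F_N$ is continuous. The sequence $(F_N)$ is equi-RUC and decreases pointwise to $0$. But $\sup F_N\ge\varepsilon$ for every $N$, so (3) fails. ∎

**Remark.** First countability cannot be dropped. Let $Y$ be any compactification of the discrete space $\mathbb N$. Let $G$ be the group of finitely supported permutations, with the topology of uniform convergence on $Y$. The transposition of two points that are close in $Y$ is close to $e$. So RUC functions are uniformly continuous for the uniformity of $Y$, and $\beta_G\mathbb N=Y$. One can take $Y$ non-metrizable and of cardinality at most $\mathfrak c$, for example the one-point compactification of an uncountable Mrówka space.

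## 3. Isometric actions

In this section $G$ acts continuously and isometrically on $(X,d)$.

### Bump functions

Fix $U$. The right uniformity of $G$ is compatible with its topology. So there is $\phi\colon G\to[0,1]$ with $\phi(e)=1$, with $\phi=0$ outside $U$, and with $\sup_g|\phi(wg)-\phi(g)|\to0$ as $w\to e$. For $a\in X$ and $r>0$ put
$$h_{a,r}(x)=\sup_{g\in G}\big(\phi(g)-d(x,ga)/r\big)^+ .$$
This function is $[0,1]$-valued and $(1/r)$-Lipschitz, and
$$h_{a,r}(a)=1,\qquad h_{a,r}(x)=0\ \text{ if }\ d(x,Ua)\ge r. \tag{1}$$
Moreover,
$$h_{a,r}(wx)=\sup_g\big(\phi(wg)-d(x,ga)/r\big)^+.$$
Hence the whole family $\{h_{a,r}:a\in X,\ r>0\}$ is equi-RUC.

We also use the following observation.

> **(L)** If $(x_n)$ does not cluster modulo $U$ and $s_n\to0$, then the $s_n$-neighbourhoods of the sets $Ux_n$ form a locally finite family.

Indeed, if every ball around $x$ met infinitely many of them, we could choose $n_1<n_2<\cdots$ and $u_{n_k}\in U$ with $u_{n_k}x_{n_k}\to x$.

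### Proof of Theorem B

**(a)** If the closures in $\beta_GX$ are disjoint, some RUC function is $1$ on $A$ and $0$ on $B$. Its RUC estimate with $\varepsilon=1/3$ gives the required $U$.

Conversely, we may assume that $A$ and $B$ are nonempty, that $U$ is symmetric, and that $\overline{U^2A}\cap\overline{U^2B}=\emptyset$. For $a\in A$ let
$$r(a)=d(Ua,B)=d(a,UB)>0,$$
and put $f=\sup_{a\in A}h_{a,r(a)}$. By (1), $f=1$ on $A$ and $f=0$ on $B$. The function $f$ satisfies the RUC estimates, so it remains to prove that it is continuous.

Given $x_0$, choose $\delta>0$ such that the open $3\delta$-ball around $x_0$ misses $U^2A$ or misses $U^2B$. Suppose that $r(a)<\delta$ and $h_{a,r(a)}(x)>0$. Then $d(x,ua)<\delta$ for some $u\in U$, and $d(ua,U^2B)<\delta$. So $x$ is within $2\delta$ of both $U^2A$ and $U^2B$, which forces $d(x,x_0)\ge\delta$.

Thus on the open $\delta$-ball around $x_0$ only terms with $r(a)\ge\delta$ contribute to $f$. Hence $f$ is $(1/\delta)$-Lipschitz there.

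**(b)** The first direction abstracts the argument of [IM, Proposition 4.2]. Assume (UC). Suppose that $f$ is RUC, that $d(x_n,y_n)\to0$, and that $|f(x_n)-f(y_n)|\ge3\varepsilon$ for all $n$, where $\varepsilon>0$. Choose $U$ for $f$ and $\varepsilon$. Then $y_n\notin\overline{Ux_n}$ for all $n$.

By (UC), along a subsequence we have $u_nx_n\to z$ with $u_n\in U$. Then also $u_ny_n\to z$. But $|f(u_nx_n)-f(u_ny_n)|\ge\varepsilon$, which contradicts continuity at $z$.

Conversely, let $U$, $(x_n)$ and $(y_n)$ witness the failure of (UC). Put $r_n=d(y_n,Ux_n)$, so that $0<r_n\le d(x_n,y_n)$. The function
$$k_n=\max(h_{x_n,r_n},h_{y_n,r_n})$$
vanishes outside the $2d(x_n,y_n)$-neighbourhood of $Ux_n$. By (L), Lemma 1 applies with $E_n=\{x_n,y_n\}$. Along the resulting subsequence, put
$$f=\sup_n\min(e_n,h_{x_n,r_n}).$$
Then $f$ is RUC, $f(x_n)=1$ and $f(y_n)=0$. So $f$ is not uniformly continuous.

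For the remaining parts, note that when $G$ is first countable we have $\rho\le d$ and $\rho(gx,x)\le|g|$. Together with the definition of $\rho$, this shows that for bounded $f$,
$$f\text{ is }\rho\text{-uniformly continuous}\iff f\text{ is RUC and }d\text{-uniformly continuous}.\tag{2}$$

**(c)** Assume (UC) and (MA). Let $f$ be RUC and let $\eta>0$. By (b), there are $U$ and $\varepsilon>0$ such that $d(Ux,y)<\varepsilon$ implies $|f(x)-f(y)|<\eta$. By (MA), $f$ is therefore uniformly continuous for the uniformity defining $\gamma X$. Hence $\beta_GX=\gamma X$.

Conversely, assume $\beta_GX=\gamma X$, with $G$ first countable and $X$ separable. All RUC functions are then $d$-uniformly continuous, so (UC) holds by (b).

Suppose (MA) fails. Using a countable dense subset of $X$, we obtain $c>0$ and sequences $(x_n)$, $(y_n)$ such that
$$\rho(x_n,y_n)\ge3c,\qquad d(x_n,z)-d(y_n,z)\to0\quad\text{for every }z\in X.$$

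By Efremovich's lemma, there is an infinite set $I$ with $\rho(x_m,y_n)\ge c$ for all $m,n\in I$. To recall the proof, suppose there is no such set. After possibly exchanging the two sequences, Ramsey's theorem gives $i<j<k$ such that $\rho(x_j,y_k)$, $\rho(x_i,y_k)$ and $\rho(x_i,y_j)$ are all less than $c$. Then $\rho(x_j,y_j)<3c$, a contradiction.

The function $x\mapsto\min\{c,\inf_{m\in I}\rho(x,x_m)\}$ is RUC by (2). For $n\in I$, it equals $0$ at $x_n$ and $c$ at $y_n$. So it does not factor through $\gamma X$, a contradiction.

**(d)** Suppose $(x_n)$ does not cluster modulo $U$. By (L), Lemma 1 applies to the functions $h_{x_n,1/n}$. So $\beta_GX$ contains $\beta\mathbb N$.

Now assume (T). If $\rho(x_m,x_n)\ge3\varepsilon$ for all $m\ne n$, and $|u_n|<\varepsilon$ for all $n$, then $d(u_mx_m,u_nx_n)\ge\varepsilon$ for all $m\neq n$. Thus (T) forces $\rho$ to be totally bounded.

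Since (T) implies (UC), part (b) and (2) show that the RUC functions are exactly the bounded $\rho$-uniformly continuous functions. These are the restrictions of continuous functions on the compact completion of $(X,\rho)$. ∎

### Complete spaces

**Lemma 2.** *Let $G$ be first countable and let $(X,d)$ be complete. Then (T) holds if and only if $\rho$ is totally bounded.*

*Proof.* One direction was just proved. Suppose $\rho$ is totally bounded. Let $(x_n)$ be a sequence and let $U\supseteq\{g:|g|<\varepsilon\}$. Pass to a subsequence with $\rho(x_{k+1},x_k)<\varepsilon2^{-k}$ for $k\ge1$. Choose $g_k$ with
$$|g_k|+d(g_kx_{k+1},x_k)<\varepsilon2^{-k}.$$
Then $u_k=g_1\cdots g_{k-1}$ lies in $U$, and $d(u_{k+1}x_{k+1},u_kx_k)<\varepsilon2^{-k}$. So $(u_kx_k)$ converges. ∎

**Proof of Theorem C.** The group $G$ is metrizable. By Theorem B(d) and Lemma 2, $\beta_GX$ is metrizable if and only if $\rho$ is totally bounded. This is equivalent to the following statement.

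> $(*)$ For every $U$ and $\varepsilon>0$ there is a finite $F\subseteq X$ such that $UF$ is $\varepsilon$-dense in $X$.

Assume $(*)$. We prove total boundedness of $X^n$ modulo $G$ by induction on $n$. The case $n=1$ is $(*)$ with $U=G$.

Let $A\subseteq X^n$ be finite with $GA$ $\varepsilon$-dense. Apply $(*)$ to
$$U=\{g:d(ga,a)<\varepsilon\text{ for all }a\in A\}$$
to obtain $F$. Any point of $X^n\times X$ can be translated to a point $(y,x)$ with $d(y,a)<\varepsilon$ for some $a\in A$. Choose $u\in U$ and $z\in F$ with $d(x,uz)<\varepsilon$. Then $d((y,x),u(a,z))<2\varepsilon$. So $G(A\times F)$ is $2\varepsilon$-dense in $X^{n+1}$.

Conversely, assume that the action is approximately oligomorphic. In $(*)$ we may take $U=\{g:d(ga,a)<\varepsilon\}$ for some $a\in X^n$. The set $\{a\}\times X$ is totally bounded modulo $G$. So there is a finite $F$ such that every $x$ satisfies $d((a,x),g(a,z))<\varepsilon$ for some $z\in F$ and $g\in G$. Any such $g$ lies in $U$, which proves $(*)$.

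For the second assertion, we use the Ryll-Nardzewski theorem: $M$ is $\aleph_0$-categorical if and only if $\operatorname{Aut}(M)$ acts approximately oligomorphically (see [BT] and [IM, §4]). If $M$ is $\aleph_0$-categorical, then $\beta_GM=S_1(M)$ by [IM, Theorem 4.4]. The space $S_1(M)$ is always compact and metrizable, so it has cardinality at most $\mathfrak c$. If $M$ is not $\aleph_0$-categorical, then $\beta_GM$ contains $\beta\mathbb N$, and all four conditions fail. ∎

The next lemma is used to identify $\beta_GX$ in the applications.

**Lemma 3.** *Let $G$ be first countable and let $X$ be complete. Let $j\colon X\to Y$ have dense range in a compact metrizable space $Y$. Suppose that $d(Ux_n,y_n)\to0$ for every $U$ whenever $j(x_n)$ and $j(y_n)$ converge to the same point. Then every RUC function has the form $F\circ j$ with $F\in C(Y)$.*

*Proof.* The hypothesis says that $\rho(x_n,y_n)\to0$ for such pairs of sequences. Applying it to pairs of subsequences shows that $(x_n)$ is $\rho$-Cauchy whenever $j(x_n)$ converges. Since $Y$ is compact, $\rho$ is totally bounded.

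By Lemma 2 and Theorem B(d), every RUC function $f$ is $\rho$-uniformly continuous. So $F(y)=\lim f(x_n)$, where $j(x_n)\to y$, is well defined and satisfies $F\circ j=f$. A diagonal argument shows that $F$ is continuous. ∎

## 4. The spheres of $L^p$: proof of Theorem D

Representing limits of distance functions on $L^p$ by random measures is a known idea; see Garling [Ga] and Gutiérrez [Gu]. Here we identify the whole RUC algebra, and we determine what can be recovered from distances to points of the sphere.

We use two classical facts.

* *Banach–Lamperti* [La]. For $p\ne2$, every $g\in G$ has the form $gx=w\cdot(x\circ T)$, where $w$ is measurable and $T$ is a nonsingular automorphism of $[0,1]$. Since $g$ is isometric, $\int|w|^p(u\circ T)\,d\lambda=\int u\,d\lambda$ for all $u\in L^1$.
* *Almost transitivity* [Ro, §9.6]. Every $G$-orbit in $S_p$ is dense.

The space $Y_p$ is compact and metrizable, by Prokhorov's theorem and lower semicontinuity of the $p$-th moment.

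**Step 1: $j(S_p)$ is dense.** Let $\mu\in Y_p$. Using quantile functions, choose $z_n$ such that
$$\lambda(A\cap z_n^{-1}(J))=\mu(A\times J)$$
for every dyadic interval $A$ of length $2^{-n}$ and every Borel set $J$. Then $\|z_n\|\le1$. Replace $z_n$ on $[0,2^{-n}]$ by a constant, chosen so that the resulting function $x_n$ has norm $1$. The integrals of a bounded Lipschitz function against $j(x_n)$ and against $\mu$ differ by $O(2^{-n})$. Hence $j(x_n)\to\mu$.

**Step 2: every RUC function factors through $j$.** We verify the hypothesis of Lemma 3. Let $j(x_n)\to\mu$ and $j(y_n)\to\mu$. Fix a finite partition $\mathcal P$ of $[0,1]$ into dyadic intervals, and fix $\eta\in(0,1)$.

Choose finitely many disjoint intervals $J_i$ of length at most $\eta$ such that
$$\mu([0,1]\times\partial J_i)=0,\qquad \mu\Big([0,1]\times\bigcup_iJ_i\Big)\ge1-\eta.$$
For $A\in\mathcal P$, the measures of $A\cap x_n^{-1}(J_i)$ and $A\cap y_n^{-1}(J_i)$ both tend to $\mu(A\times J_i)$. So for each large $n$ these sets contain subsets $C_{A,i}$ and $D_{A,i}$, respectively, of measure exactly $(1-\eta)\mu(A\times J_i)$.

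Let $C=\bigcup C_{A,i}$ and $D=\bigcup D_{A,i}$. Their complements have measure in $[\eta,2\eta]$. Measure-preserving isomorphisms $C_{A,i}\to D_{A,i}$ induce a surjective linear isometry $g_1\colon L^p(C)\to L^p(D)$ with
$$g_11_{A\cap C}=1_{A\cap D}\quad(A\in\mathcal P),\qquad\|g_1(x_n1_C)-y_n1_D\|\le\eta.$$

Put $x'=x_n1_{C^c}$ and $y'=y_n1_{D^c}$. Since $\|x_n\|=\|y_n\|=1$, we have
$$\big|\|x'\|^p-\|y'\|^p\big|\le p\eta,\qquad\text{hence}\qquad\big|\|x'\|-\|y'\|\big|\le(p\eta)^{1/p}.$$
Both $L^p(C^c)$ and $L^p(D^c)$ are isometric to $L^p$. By almost transitivity, there is a surjective linear isometry $g_2$ between them with $\|g_2x'-y'\|\le\eta+(p\eta)^{1/p}$.

Then $g=g_1\oplus g_2\in G$ satisfies
$$\|g1_A-1_A\|\le2(2\eta)^{1/p}\quad(A\in\mathcal P),\qquad\|gx_n-y_n\|\le2\eta+(p\eta)^{1/p}.$$
Dyadic step functions are dense in $L^p$. So, given $U$, we have $g\in U$ once $\mathcal P$ is fine enough and $\eta$ is small enough. Hence $d(Ux_n,y_n)\to0$.

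**Step 3: every function in $C(Y_p)\circ j$ is RUC.** Let $A$ be an interval and let $\varphi\in C_c^1(\mathbb R)$. The functions
$$\mu\mapsto\int1_A(\omega)\varphi(t)\,d\mu$$
are continuous on $Y_p$, because the first marginal is $\lambda$. They also separate points. By Stone–Weierstrass, it suffices to show that the continuous function $x\mapsto\int_A\varphi(x)\,d\lambda$ is RUC.

Put $\Phi(s,t)=|s|^p\varphi(t/s)$ for $s\ne0$, and $\Phi(0,t)=0$. This function is continuous, is $C^1$ away from the origin, and satisfies $\Phi(cs,ct)=|c|^p\Phi(s,t)$ for all real $c$. Therefore, for some constant $K$,
$$|\Phi(s,t)-\Phi(s',t)|\le K|s-s'|\,(|s|+|s'|+|t|)^{p-1}.$$

Let $\Psi(v,x)=\int\Phi(v,x)\,d\lambda$, so that $\Psi(1_A,x)=\int_A\varphi(x)\,d\lambda$. By Banach–Lamperti and homogeneity, $\Psi(gv,gx)=\Psi(v,x)$. For $x\in S_p$, Hölder's inequality gives
$$|\Psi(1_A,gx)-\Psi(1_A,x)|=|\Psi(g^{-1}1_A,x)-\Psi(1_A,x)|\le3^{p-1}K\,\|g^{-1}1_A-1_A\|.$$
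The right side tends to $0$ as $g\to e$. Steps 1–3 prove (a).

**Step 4: proof of (b).** For $v\in L^p$ and $\mu\in Y_p$ put
$$Q_\mu(v)=\int\big(|t-v(\omega)|^p-|t|^p\big)\,d\mu.$$
The map $v\mapsto Q_\mu(v)$ is additive on disjointly supported functions. It is also Lipschitz on bounded sets, uniformly in $\mu$.

If $v$ is continuous, the integrand is continuous and $O(1+|t|^{p-1})$. The bound on $p$-th moments then makes $\mu\mapsto Q_\mu(v)$ continuous on $Y_p$. By approximation, the same holds for every $v\in L^p$. Finally,
$$\|x-v\|^p=1+Q_{j(x)}(v)\qquad(x\in S_p).\tag{3}$$

*Claim. If $Q_\mu=Q_\nu$ on $S_p$, then $Q_\mu=Q_\nu$ on $L^p$.*

Let $\Delta=Q_\mu-Q_\nu$ and let $\|v\|\le1$. Put $v_n=v1_{(1/n,1]}$. Choose a multiple $w_n$ of $1_{[0,1/n]}$ such that $\|v_n+w_n\|=1$.

The functions $\tau_n(\omega,t)=t\,1_{[0,1/n]}(\omega)$ tend to $0$ in $L^p(\mu)$. Hence
$$Q_\mu(w_n)=\|\tau_n-w_n\|_{L^p(\mu)}^p-\|\tau_n\|_{L^p(\mu)}^p=\|w_n\|^p+o(1).$$
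The same holds for $\nu$, so $\Delta(w_n)\to0$. Therefore
$$0=\Delta(v_n+w_n)=\Delta(v_n)+\Delta(w_n)\longrightarrow\Delta(v).$$
So $\Delta$ vanishes on the unit ball. As in Ben Yaacov's argument [IM, Theorem 4.14], every $v\in L^p$ is a finite sum of disjointly supported elements of the ball. This proves the claim.

By (3) and Stone–Weierstrass, $\operatorname{Gro}(S_p)$ consists of the functions $F\circ j$, with $F\in C(Y_p)$, such that $F(\mu)=F(\nu)$ whenever $Q_\mu=Q_\nu$ on $S_p$. By the claim, it contains $x\mapsto\|x-v\|$ for every $v\in L^p$.

Let $p>1$, and let $v^*$ be a functional of norm one. Choose $v\in S_p$ with $v^*(v)=1$. The norm is Fréchet differentiable at $v$, so
$$s-\|sv-x\|\longrightarrow v^*(x)\qquad(s\to\infty)$$
uniformly in $x\in S_p$. Thus $v^*|_{S_p}\in\operatorname{Gro}(S_p)$, which completes the proof of (b).

**Step 5: proof of (c).** For $p\notin2\mathbb N$, the functions $x\mapsto\|x-v\|$ with $v\in L^p$ generate the RUC algebra of $S_p$ [IM, Examples 4.8(5) and Theorem 4.9]. So (b) gives $\beta_GS_p=\gamma S_p$.

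Now let $p\ge4$ be an even integer, and let $L$ be the Legendre polynomial of degree $p+1$. Then $|L|\le1$ on $[-1,1]$. The measures
$$\sigma=\tfrac12\,dt,\qquad\sigma'=\tfrac12(1+L(t))\,dt$$
are distinct probability measures on $[-1,1]$ with the same moments up to order $p$. Since $|t-s|^p$ is a polynomial in $t$ of degree $p$, we have $Q_{\lambda\otimes\sigma}=Q_{\lambda\otimes\sigma'}$. So $\operatorname{Gro}(S_p)$ does not separate these two points of $Y_p=\beta_GS_p$. ∎

## 5. The converse of Stoyanov's theorem: proof of Theorem E

Let $B$ be the unit ball of $V$ with the weak topology. It is compact and metrizable, and $S\to B$ is an equivariant compactification [IM, §4]. So $\beta_GS=B$ means that every RUC function on $S$ extends continuously to $B$.

### Sufficiency

Suppose $V=F\oplus H$ as in the theorem. Let $x_n=f_n+h_n$ and $y_n=f_n'+h_n'$ be sequences in $S$ with the same weak limit $f+h$. Then $f_n\to f$ and $f_n'\to f$ in norm. Every cluster point $t$ of $(\|h_n\|)$ or of $(\|h_n'\|)$ satisfies $N(f,t)=1$. By strict monotonicity, these two bounded sequences converge to the same limit.

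Let $H_0\subseteq H$ be finite-dimensional. The orthogonal projections of $h_n$ and $h_n'$ onto $H_0$ have the same norm limit. Hence the lengths of their components in $H_0^\perp$ have the same limit. So there are orthogonal operators $u_n$ on $H$ that fix $H_0$ pointwise and satisfy $\|u_nh_n-h_n'\|\to0$.

The operators $g_n=I_F\oplus u_n$ belong to $G$, and $\|g_nx_n-y_n\|\to0$. Every $U$ contains the pointwise stabilizer of some such $F\oplus H_0$. Lemma 3 now gives $\beta_GS=B$.

### Necessity

Assume $\beta_GS=B$. By Theorem C, the action on $S$ is approximately oligomorphic. The RUC functions $x\mapsto\|x-z\|$ are weakly continuous on $S$, so the weak and norm topologies agree on $S$.

**Step 1: every separable space $Z$ that is finitely representable in $V$ embeds isometrically in $V$.** This consequence of approximate oligomorphy is known (see [Kh]). We include the proof.

Let $(z_i)$ be dense in the unit sphere of $Z$. By finite representability, there are $a^n\in S^{\mathbb N}$ such that
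$$\Big\|\sum_ic_ia^n_i\Big\|\longrightarrow\Big\|\sum_ic_iz_i\Big\|$$
for every finitely supported sequence of scalars $(c_i)$.

With the metric $\sum_i2^{-i}\|a_i-b_i\|$, the space $S^{\mathbb N}$ is complete and is totally bounded modulo $G$. Pass to a subsequence in which successive distances modulo $G$ are summable. Translating its terms one after another makes it Cauchy. If $a$ is the limit, then $z_i\mapsto a_i$ extends to a linear isometric embedding.

In particular, by Dvoretzky's theorem, $V$ contains $\ell^2$ isometrically.

**Step 2: an asymptotic Pythagorean identity.** Every RUC function has the same limit along all weakly null sequences in $S$, namely the value of its extension at $0$. So for $v\in V$ and $t\ge0$ we may define
$$N(v,t)=\lim_n\|v+ty_n\|,$$
where $(y_n)$ is any weakly null sequence in $S$.

The function $N(\cdot,t)$ is $1$-Lipschitz and $G$-invariant, so its restriction to $S$ is itself RUC. Hence $\lim_mN(x_m,t)$ is the same for all weakly null sequences $(x_m)$ in $S$. Computing with the basis of $\ell^2\subseteq V$ shows that this limit is $\sqrt{1+t^2}$. By homogeneity,
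$$\lim_m\lim_n\|x_m+y_n\|^2=a^2+b^2\tag{4}$$
for all weakly null sequences with $\|x_m\|=a$ and $\|y_n\|=b$.

**Step 3: the decomposition.** We use the minimal-idempotent argument of Jacobs, de Leeuw and Glicksberg. Let $\Sigma$ be the closure of $G$ in the weak operator topology. It is a compact metrizable semigroup of contractions with separately continuous multiplication. By the Ellis–Numakura lemma, there is an idempotent $P$ in a minimal closed left ideal of $\Sigma$. Put $F=PV$ and $H=\ker P$.

For $T\in\Sigma$, minimality gives $P\in\Sigma TP$. Hence $\|Tf\|=\|f\|$ for all $f\in F$. So for $f\in F\cap S$, the weakly compact set $\Sigma f$ lies in $S$, and is therefore norm compact. Thus every vector in $F$ has a relatively compact orbit.

The set $F\cap S$ is totally bounded modulo $G$. So for each $\varepsilon>0$ it lies within $\varepsilon$ of finitely many relatively compact orbits. Hence it is totally bounded, and $\dim F<\infty$.

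Choose $g_n\in G$ converging to $P$ in the weak operator topology. For $h\in H$, we have $g_nh\to0$ weakly. For $f\in F$, we have $g_nf\to f$ weakly, and hence in norm. Therefore
$$\|f+h\|=\lim_n\|g_nf+g_nh\|=N(f,\|h\|).\tag{5}$$

**Step 4: $H$ is a Hilbert space.** Let $v,w\in H$. Since $N(v,\|w\|)=N(g_mv,\|w\|)$ for every $m$, identity (4) gives
$$\lim_n\|v+g_nw\|^2=\|v\|^2+\|w\|^2.$$
Also $Pg_nw\to0$ in norm, because $P$ has finite rank.

For finite-dimensional subspaces $E',E\subseteq H$, consider the linear maps
$$E'\oplus_2E\to H,\qquad(v,w)\mapsto v+(I-P)g_nw.$$
They are uniformly bounded, and the norm of the image of each vector tends to the norm of that vector. The domain is finite-dimensional, so their distortion tends to $1$. By induction, $\ell_2^k(E)$ embeds almost isometrically in $H$ for every $k$.

Consequently $L^2([0,1];E)$ is finitely representable in $V$. By Step 1, it embeds isometrically in $V$.

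Let $x,y\in E$, and let $(r_n)$ be the Rademacher functions. The sequences $(r_mx)$ and $(r_ny)$ are weakly null in $L^2([0,1];E)$. For $m\ne n$,
$$\|r_mx+r_ny\|^2=\tfrac12\big(\|x+y\|^2+\|x-y\|^2\big).$$
By (4), this equals $\|x\|^2+\|y\|^2$. So $H$ satisfies the parallelogram law.

**Step 5: strict monotonicity.** Let $(e_n)$ be an orthonormal sequence in $H$, and let $f\in F$. By (5), the convex function $t\mapsto\|f+te_1\|$ is even.

If it is not strictly increasing on $[0,\infty)$, then it is constant on some interval $[0,t_0]$ with $t_0>0$. In that case $f\neq0$. The unit vectors $(f+t_0e_n)/\|f\|$ then converge to $f/\|f\|$ weakly but not in norm, a contradiction.

This proves the equivalence. If no nonzero vector has a relatively compact orbit, Step 3 gives $F=0$, so $V$ is a Hilbert space. ∎

**Remark.** For non-isometric actions, (T) cannot replace condition (3) of Theorem A. Let $G=O(\ell^2)$ act on the second summand of $\mathbb R\oplus_2\ell^2$. The sufficiency proof above uses only this group, so $\beta_GS=B$. Give $X=S\cup\{(1/n,0):n\ge2\}$ the weak topology. Since $S$ is dense in $X$, we have $\beta_GX=B$, which is metrizable. But the fixed points $(1/n,0)$ have no subsequence converging in $X$, so (T) fails.
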